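\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\gr}{\mathscr{E}}
\newcommand{\lb}{\mathscr{L}}
\newcommand{\acf}{\mathscr{B}}
\newcommand{\alf}{\mathscr{A}}

\begin{document}

\title[Tight spectra of labelled spaces]{Tight spectra of labelled spaces via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava, de Castro and Mortari determined the tight spectrum of the inverse semigroup of a weakly left resolving labelled space whose accommodating family is closed under relative complements. We give a short, self-contained proof of their theorem. The proof works directly with finite covers, and uses no classification of filters, no topology and no form of the axiom of choice.
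\end{abstract}

\maketitle

\section{Introduction}

A common way to find a groupoid model for a combinatorial C*-algebra is to let an inverse semigroup act on a space of characters of its idempotents, as Paterson did for graphs \cite{Paterson}. Exel \cite{Exel} singled out an intrinsic choice for this space, the \emph{tight spectrum}. For a directed graph it is the \emph{boundary path space} studied in \cite{Webster}.

For the \emph{labelled spaces} of Bates and Pask \cite{BP}, the inverse semigroup was constructed and its tight spectrum computed by Boava, de Castro and Mortari \cite[Theorem 6.7]{BCM}. Their theorem underlies later work on diagonal subalgebras \cite{BCM2} and groupoid models \cite{BCM3}. Its proof begins by encoding filters as complete families of filters in Boolean algebras, and then classifies the ultrafilters. Next, Exel's theorem that ultrafilters are dense in the tight spectrum is used to describe the tight filters of finite type by nets in Stone spaces. Finally, that description is converted into an algebraic one. De Castro and Kang follow the same route in extending the theorem to generalized Boolean dynamical systems \cite[Theorem 3.27]{CK}.

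The purpose of this paper is to prove the theorem without these intermediate descriptions. The proof is organized by the length of the word carried by an idempotent. If the sets that a filter $\xi$ attaches to a word $\alpha$ form an ultrafilter, then every idempotent outside $\xi$ of length at most $|\alpha|$ is orthogonal to an element of $\xi$ (Lemma \ref{lem:separation}). When $\xi$ has arbitrarily long words, this accounts for all idempotents. When $\xi$ has a largest word, it leaves only the covers made of longer idempotents, and such a cover exists exactly over a \emph{regular} set (Lemma \ref{lem:regular}).

Several ingredients come from earlier work. The two-element cover in Lemma \ref{lem:split} is that of \cite[Proposition 6.1]{BCM}. The test elements in the second half of Lemma \ref{lem:regular}, and the equal-length case of Lemma \ref{lem:separation}, occur in the proof of \cite[Proposition 6.6]{BCM}. The cover of a regular set expresses the Cuntz--Krieger relation of \cite[Definition 2.1]{BCP}. Regular sets and finite covers were also studied by Carlsen, Ortega and Pardo for Boolean dynamical systems \cite[Definition 3.5 and Section 7]{COP}. Our contribution is the reduction by length, which shows that these two kinds of cover give the whole theorem, in both directions and for both types of filter. Everything we use is proved below.

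Section 2 fixes the terminology, and Section 3 recalls the inverse semigroup, with a short verification of its axioms. Section 4 contains the one fact about filters that we need. Section 5 proves the theorem and ends with an example.

\section{Preliminaries}

\subsection{Labelled graphs}

A \emph{graph} $\gr=(\gr^0,\gr^1,r,s)$ has nonempty sets $\gr^0$ of vertices and $\gr^1$ of edges, with range and source maps $r,s:\gr^1\to\gr^0$. A \emph{sink} is a vertex that is the source of no edge, and $\gr^0_{sink}$ is the set of sinks. A \emph{labelling} is a map $\lb$ from $\gr^1$ onto an alphabet $\alf$. A path $e_1\cdots e_n$, where $r(e_i)=s(e_{i+1})$, is labelled by the word $\lb(e_1)\cdots\lb(e_n)$.

We write $\alf^*$ for the set of finite words, $\omega$ for the empty word and $|\gamma|$ for the length of $\gamma$. Two words are \emph{comparable} if one is a beginning of the other. For $A\subseteq\gr^0$ and a word $\gamma\neq\omega$, let $r(A,\gamma)$ be the set of end vertices of the paths that start in $A$ and have label $\gamma$. Put $r(A,\omega)=A$ and $r(\gamma)=r(\gr^0,\gamma)$. For all words $\gamma,\delta$ we have
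\begin{equation}\label{eq:range}
r(r(A,\gamma),\delta)=r(A,\gamma\delta),\qquad r(A\cup B,\gamma)=r(A,\gamma)\cup r(B,\gamma).
\end{equation}
The set of \emph{labelled paths} is $\lb^*=\{\gamma\in\alf^*\mid r(\gamma)\neq\emptyset\}$. The set of labels of the edges leaving $A$ is
\[\lb(A\gr^1)=\{b\in\alf\mid r(A,b)\neq\emptyset\}.\]

\begin{definition}[\cite{BP}]
A family $\acf$ of subsets of $\gr^0$ is \emph{accommodating} if it contains $r(\gamma)$ for $\omega\neq\gamma\in\lb^*$, and is closed under finite unions, finite intersections and the maps $A\mapsto r(A,\gamma)$ for $\gamma\in\lb^*$. The triple $(\gr,\lb,\acf)$ is then a \emph{labelled space}. It is \emph{weakly left resolving} if
\begin{equation}\label{eq:wlr}
r(A\cap B,\gamma)=r(A,\gamma)\cap r(B,\gamma)
\end{equation}
for all $A,B\in\acf$ and $\gamma\in\lb^*$.
\end{definition}

Throughout, $(\gr,\lb,\acf)$ is weakly left resolving and $\acf$ is closed under relative complements. In particular $\emptyset\in\acf$. Note that \eqref{eq:wlr} holds trivially for words outside $\lb^*$. For $\alpha\in\lb^*$ we put
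\[\acf_\alpha=\{A\in\acf\mid A\subseteq r(\alpha)\}.\]
This is a semilattice under intersection, with zero $\emptyset$.

\begin{definition}\label{def:regular}
A set $A\in\acf$ is \emph{regular} if $\lb(A\gr^1)$ is finite and every nonempty $B\in\acf$ with $B\subseteq A$ contains a vertex that is not a sink.
\end{definition}

\subsection{Filters and covers}

Let $E$ be a semilattice with $0$, written multiplicatively, so that $x\leq y$ means $xy=x$. Elements $x,y$ are \emph{orthogonal} if $xy=0$, and otherwise they \emph{meet}. A \emph{filter} is a nonempty subset of $E\setminus\{0\}$ that is closed under products and under passing to larger elements. An \emph{ultrafilter} is a maximal filter.

\begin{definition}
A \emph{cover} for $x\in E$ is a set $Z$ of elements below $x$ such that every nonzero $y\leq x$ meets some $z\in Z$. A filter $\xi$ is \emph{tight} if, for each $x\in\xi$, every finite cover for $x$ contains an element of $\xi$.
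\end{definition}

Equivalently, the indicator function $\phi$ of $\xi$ satisfies $\phi(x)=\bigvee_{z\in Z}\phi(z)$ for every $x\in E$ and every finite cover $Z$ for $x$, since both sides vanish when $x\notin\xi$. These functions are the \emph{tight characters}, and they form the tight spectrum of $E$.

The following standard facts are \cite[Lemma 12.3 and Proposition 12.7]{Exel}.

\begin{lemma}\label{lem:ultra}
\begin{enumerate}[(i)]
\item A filter $\xi$ is an ultrafilter if and only if every $z\notin\xi$ is orthogonal to some element of $\xi$.
\item Ultrafilters are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z\notin\xi$ meets every element of $\xi$, then the set of all $y$ with $y\geq xz$ for some $x\in\xi$ is a filter strictly larger than $\xi$. On the other hand, if $z$ is orthogonal to an element of $\xi$, then no filter contains both $\xi$ and $z$.

(ii) Let $\xi$ be an ultrafilter, and suppose that $x\in\xi$ has a finite cover $Z$ disjoint from $\xi$. For each $z\in Z$ take $q_z\in\xi$ orthogonal to $z$. Then $x\prod_z q_z$ is a nonzero element below $x$ that meets no element of $Z$, a contradiction.
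\end{proof}

\section{The inverse semigroup}

Following \cite{BCM}, let $S$ consist of a zero element $0$ and the triples $(\alpha,A,\beta)$ with $\alpha,\beta\in\lb^*$ and $\emptyset\neq A\in\acf_\alpha\cap\acf_\beta$. A triple with empty middle entry is read as $0$. The product is
\[(\alpha,A,\beta)(\mu,B,\nu)=
\begin{cases}
(\alpha\mu',r(A,\mu')\cap B,\nu), & \text{if }\mu=\beta\mu',\\
(\alpha,A\cap r(B,\beta'),\nu\beta'), & \text{if }\beta=\mu\beta',\\
0, & \text{otherwise}.
\end{cases}\]
It takes values in $S$ because $A\subseteq r(\alpha)$ implies $r(A,\gamma)\subseteq r(\alpha\gamma)$. Put $(\alpha,A,\beta)^*=(\beta,A,\alpha)$ and $0^*=0$, so that $(st)^*=t^*s^*$.

The next result is \cite[Proposition 3.4]{BCM}, together with the form of the idempotents. We verify it by adapting the familiar action of a graph inverse semigroup on finite paths.

\begin{proposition}\label{prop:semigroup}
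$S$ is an inverse semigroup, and its nonzero idempotents are the triples $(\alpha,A,\alpha)$.
\end{proposition}

\begin{proof}
For $s=(\alpha,A,\beta)$ define a partial bijection $\theta_s$ of $\alf^*\times\gr^0$ by
\[\theta_s(\beta\gamma,v)=(\alpha\gamma,v)\qquad\text{for }\gamma\in\alf^*\text{ and }v\in r(A,\gamma),\]
and let $\theta_0$ be the empty map. Then $\theta_{s^*}=\theta_s^{-1}$. Also, $\theta_s$ determines $s$: the pairs in its domain with shortest word are the $(\beta,v)$ with $v\in A$, and they are sent to $(\alpha,v)$.

We claim that $\theta_s\theta_t=\theta_{st}$ for $t=(\mu,B,\nu)$. If $\beta$ and $\mu$ are not comparable, both maps are empty. If $\mu=\beta\mu'$, then $\theta_s\theta_t$ is given by $(\nu\delta,v)\mapsto(\alpha\mu'\delta,v)$ for
\[v\in r(A,\mu'\delta)\cap r(B,\delta)=r(r(A,\mu')\cap B,\delta),\]
by \eqref{eq:range} and \eqref{eq:wlr}, and this map is $\theta_{st}$. The case $\beta=\mu\beta'$ follows by taking inverses.

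Thus $S$ is isomorphic to a set of partial bijections closed under composition and inversion. Such a set is an inverse semigroup whose idempotents are the partial identity maps in it.
\end{proof}

\section{Filters in $E(S)$}

Let $E(S)$ be the semilattice of idempotents of $S$. We abbreviate $(\alpha,A,\alpha)$ to $[\alpha,A]$. If $p=[\alpha,A]$ is nonzero, we call $\alpha$ its \emph{word} and $|p|=|\alpha|$ its \emph{length}. We also set $|0|=0$. Idempotents with incomparable words are orthogonal, and
\begin{equation}\label{eq:product}
[\alpha,A]\,[\alpha\gamma,B]=[\alpha\gamma,\,r(A,\gamma)\cap B].
\end{equation}
So a nonzero product carries the longer of the two words. It follows that the nonzero elements below $[\alpha,A]$ are exactly the
\begin{equation}\label{eq:below}
[\alpha\gamma,B]\quad\text{with }\gamma\in\alf^*,\ B\in\acf\text{ and }\emptyset\neq B\subseteq r(A,\gamma).
\end{equation}

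Let $\xi$ be a filter in $E(S)$. For $\alpha\in\lb^*$ put
\[\xi_\alpha=\{A\in\acf_\alpha\mid[\alpha,A]\in\xi\}.\]
Since $[\alpha,A][\alpha,B]=[\alpha,A\cap B]$, this set is either empty or a filter in $\acf_\alpha$. When it is nonempty, it is the filter denoted by $\xi_{|\alpha|}$ in \cite{BCM}.

Any two elements of $\xi$ meet, so their words are comparable. If their lengths are bounded, there is therefore a unique \emph{largest word} among them, and $\xi$ is of \emph{finite type}. Otherwise $\xi$ is of \emph{infinite type}.

\begin{lemma}\label{lem:separation}
Let $\xi$ be a filter in $E(S)$, and suppose that $\xi_\alpha$ is an ultrafilter in $\acf_\alpha$. Then every $z\in E(S)\setminus\xi$ with $|z|\leq|\alpha|$ is orthogonal to some element of $\xi$.
\end{lemma}

\begin{proof}
Fix $A\in\xi_\alpha$. Since $|z|\leq|\alpha|$, we have $[\alpha,A]z=[\alpha,C]$ for some $C\in\acf_\alpha$, possibly empty. Now $[\alpha,C]\leq z\notin\xi$, so $C\notin\xi_\alpha$. By Lemma \ref{lem:ultra}(i), applied in $\acf_\alpha$, some $D\in\xi_\alpha$ is disjoint from $C$. The element $[\alpha,D][\alpha,A]$ lies in $\xi$, and its product with $z$ is $[\alpha,D\cap C]=0$.
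\end{proof}

\section{Tight filters in $E(S)$}

We use two kinds of cover. The first keeps the word and splits the set.

\begin{lemma}\label{lem:split}
If $\xi$ is a tight filter in $E(S)$, then every nonempty $\xi_\alpha$ is an ultrafilter in $\acf_\alpha$.
\end{lemma}

\begin{proof}
Let $A\in\xi_\alpha$ and $C\in\acf_\alpha\setminus\xi_\alpha$. If $[\alpha\gamma,B]$ is a nonzero element below $[\alpha,A]$, then
\[\emptyset\neq B\subseteq r(A,\gamma)=r(A\cap C,\gamma)\cup r(A\setminus C,\gamma).\]
By \eqref{eq:product}, the elements $[\alpha,A\cap C]$ and $[\alpha,A\setminus C]$ therefore form a cover for $[\alpha,A]$. The first is not in $\xi$, so the second is. Hence $A\setminus C$ is a member of $\xi_\alpha$ disjoint from $C$, and Lemma \ref{lem:ultra}(i) applies.
\end{proof}

The second kind of cover lengthens the word.

\begin{lemma}\label{lem:regular}
A nonzero idempotent $p=[\alpha,A]$ has a finite cover by elements of length greater than $|\alpha|$ if and only if $A$ is regular.
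\end{lemma}

\begin{proof}
For $b\in\lb(A\gr^1)$ let $p_b=[\alpha b,r(A,b)]$, a nonzero element below $p$.

Suppose that $A$ is regular. There are finitely many $p_b$, and we show that they cover $p$. Take $y=[\alpha\gamma,B]$ as in \eqref{eq:below}. If $\gamma=b\gamma'$ for a letter $b$, then $\emptyset\neq B\subseteq r(r(A,b),\gamma')$, so $b\in\lb(A\gr^1)$ and $y\leq p_b$. If $\gamma=\omega$, then $B\subseteq A$, so some vertex of $B$ emits an edge. Its label $b$ lies in $\lb(A\gr^1)$, and $yp_b=[\alpha b,r(B,b)]\neq0$.

Conversely, let $Z$ be a finite cover for $p$ by elements of length greater than $|\alpha|$. Each $p_b$ meets some $z\in Z$, and the word of that $z$ must begin with $\alpha b$. Different letters $b$ need different elements $z$, so $\lb(A\gr^1)$ is finite. If $B\in\acf$ and $\emptyset\neq B\subseteq A$, then $[\alpha,B]$ meets some $[\alpha\gamma,D]\in Z$. Thus $r(B,\gamma)\neq\emptyset$ with $\gamma\neq\omega$, and $B$ contains a vertex that is not a sink.
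\end{proof}

We can now prove \cite[Theorem 6.7]{BCM}. The last sentence of the statement is \cite[Theorem 5.10(ii)$'$]{BCM}, which comes out of the same argument.

\begin{theorem}\label{thm:main}
Let $S$ be the inverse semigroup of a weakly left resolving labelled space $(\gr,\lb,\acf)$, with $\acf$ closed under relative complements. A filter $\xi$ in $E(S)$ is tight if and only if one of the following holds.
\begin{enumerate}[(i)]
\item $\xi$ is an ultrafilter of infinite type.
\item $\xi$ is of finite type, with largest word $\alpha$, the filter $\xi_\alpha$ is an ultrafilter in $\acf_\alpha$, and each $A\in\xi_\alpha$ satisfies at least one of:
\begin{enumerate}[(a)]
\item $\lb(A\gr^1)$ is infinite;
\item $\emptyset\neq B\subseteq A\cap\gr^0_{sink}$ for some $B\in\acf_\alpha$.
\end{enumerate}
\end{enumerate}
Moreover, a filter $\xi$ of infinite type is an ultrafilter if and only if every nonempty $\xi_\alpha$ is an ultrafilter.
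\end{theorem}

\begin{proof}
Let $\xi$ be of infinite type. If $\xi$ is tight, then every nonempty $\xi_\alpha$ is an ultrafilter, by Lemma \ref{lem:split}. If every nonempty $\xi_\alpha$ is an ultrafilter, then Lemma \ref{lem:separation} applies to every $z\notin\xi$, because $\xi$ has arbitrarily long words; so $\xi$ is an ultrafilter, by Lemma \ref{lem:ultra}(i). If $\xi$ is an ultrafilter, then it is tight, by Lemma \ref{lem:ultra}(ii). The three conditions are thus equivalent.

Now let $\xi$ be of finite type, with largest word $\alpha$. Every member of $\acf$ contained in a set $A\in\acf_\alpha$ belongs to $\acf_\alpha$, so ``(a) or (b)'' says exactly that $A$ is not regular.

Suppose that $\xi$ is tight. Then $\xi_\alpha$ is an ultrafilter, by Lemma \ref{lem:split}. If some $A\in\xi_\alpha$ were regular, Lemma \ref{lem:regular} would give a finite cover for $[\alpha,A]$ whose elements are all too long to lie in $\xi$. Hence (ii) holds.

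Conversely, assume (ii), and suppose that some $x\in\xi$ has a finite cover $Z$ disjoint from $\xi$. For each $z\in Z$ with $|z|\leq|\alpha|$, Lemma \ref{lem:separation} gives $q_z\in\xi$ orthogonal to $z$. Let $p$ be the product of $x$, these $q_z$, and an element of $\xi$ with word $\alpha$. Then $p\in\xi$, and $p=[\alpha,A]$ for some $A\in\xi_\alpha$ because $\alpha$ is the largest word. Since $p\leq x$, the nonzero products $pz$ with $z\in Z$ form a finite cover for $p$. By the choice of the $q_z$, all of them have length greater than $|\alpha|$. So $A$ is regular by Lemma \ref{lem:regular}, contradicting (ii).
\end{proof}

\begin{remark}
The weakly left resolving condition was used only in Proposition \ref{prop:semigroup}. Closure under relative complements, apart from giving $\emptyset\in\acf$, was used only in Lemma \ref{lem:split}. The graph need not be countable, and only finitely many choices are made at any step.
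\end{remark}

\begin{example}
A tight filter can fail to be an ultrafilter even when the alphabet has a single letter $a$. Let $\gr^0=\{0,1,2,\ldots\}$, with an edge from $2n$ to $2n$ and an edge from $2n$ to $2n+1$ for each $n$, all labelled $a$. Let $\acf$ consist of the finite and the cofinite sets. Then $r(A,a)$ is the preimage of $A$ under the map $v\mapsto2\lfloor v/2\rfloor$, so $(\gr,\lb,\acf)$ satisfies our hypotheses. The sinks are the odd numbers.

The set $\xi=\{[\omega,A]\mid A\text{ is cofinite}\}$ is a filter with largest word $\omega$, and $\xi_\omega$ is an ultrafilter in $\acf$. Every cofinite set satisfies (b), with $B$ an odd singleton, so $\xi$ is tight by Theorem \ref{thm:main}. However, $[a,\gr^0]$ lies outside $\xi$ and meets all of its elements, so $\xi$ is not an ultrafilter. In particular, the bound $|z|\leq|\alpha|$ in Lemma \ref{lem:separation} cannot be dropped, even for tight filters.
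\end{example}

\end{document}
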